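\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\def\ha{\mathcal{A}}\def\hc{\mathcal{C}}\def\hd{\mathcal{D}}\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}\def\hg{\mathcal{G}}\def\hl{\mathcal{L}}\def\hs{\mathcal{S}}
\def\hu{\mathcal{U}}\def\hx{\mathcal{X}}\def\hy{\mathcal{Y}}\def\ex{\mathbb{E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\kl}{kl}

\begin{document}
\title{\bf\Large A complete intersection theorem for diversity and sturdiness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of $\hf\subset\binom{[n]}{k}$ is the least number of members avoiding an element. Its sturdiness is the least number of members avoiding one element and containing another. Let $M(n,k,t)$ be the maximum size of a $t$-intersecting family, as determined by Ahlswede and Khachatrian. We prove that there are constants $c_t\to2$ such that for all $t\geq1$, $k\geq t+2$ and $n\geq c_tk$, the maximum diversity of a $t$-intersecting family is $M(n-1,k,t+1)$ and its maximum sturdiness is $M(n-2,k-1,t+1)$. Every extremal family is contained in a Frankl family. The earlier results for general $t$ required $n\geq2(t+3)^2k^2$, where only one Frankl family is relevant. We also obtain a stability version of the Ahlswede--Khachatrian Theorem whose constants do not depend on $t$.
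\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}{k}$ be the collection of its $k$-subsets. A family $\hf\subset\binom{[n]}{k}$ is {\it $t$-intersecting} if any two of its members share at least $t$ elements. Write $M(n,k,t)$ for the largest size of such a family. The {\it Frankl families} are
\[
\ha_r=\left\{F\in\binom{[n]}{k}\colon |F\cap[t+2r]|\geq t+r\right\},\qquad 0\leq r\leq k-t,
\]
together with their isomorphic copies.

\begin{thm}[The Complete Intersection Theorem \cite{AK}]\label{thm-ak}
If $n>2k-t$ then $M(n,k,t)=\max_r|\ha_r|$.
\end{thm}

For distinct $i,j\in[n]$ put $\hf(\bar i)=\{F\in\hf\colon i\notin F\}$ and $\hf(\bar i,j)=\{F\setminus\{j\}\colon j\in F\in\hf(\bar i)\}$. The {\it diversity} and the {\it sturdiness} of $\hf$ are
\[
\gamma(\hf)=\min_i|\hf(\bar i)|,\qquad \beta(\hf)=\min_{i\neq j}|\hf(\bar i,j)|.
\]

Katona asked for the maximum diversity of an intersecting family, which is the case $t=1$. The answer is $\binom{n-3}{k-2}$ for $n>6k^3$ by Lemons and Palmer \cite{LP}, for $n\geq6k^2$ by Frankl \cite{F17}, for $n>Ck$ by Kupavskii \cite{K}, for $n>36k$ by Frankl and Wang \cite{FW2}, and for $n\geq\max\{4k,6000\}$ by Zhang \cite{Z}. Frankl and Wang \cite{FW} introduced sturdiness and showed that its maximum for $t=1$ is $\binom{n-4}{k-3}$ when $n\geq36(k+6)$. For general $t$, the best result known to us is the following.

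\begin{thm}[\cite{F17,FW}]\label{thm-old}
If $n\geq2(t+3)^2k^2$ and $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then $\gamma(\hf)\leq\binom{n-t-2}{k-t-1}$ and $\beta(\hf)\leq\binom{n-t-3}{k-t-2}$.
\end{thm}

Both bounds are attained by $\ha_1$. For smaller $n$ the other Frankl families take over one after another.

\begin{claim}\label{claim}
If $k\geq t+2$ and $n>2k-t$, then
\[
\max_r\gamma(\ha_r)=M(n-1,k,t+1),\qquad \max_r\beta(\ha_r)=M(n-2,k-1,t+1).
\]
\end{claim}

It is natural to ask whether Theorem \ref{thm-ak} has a counterpart for $\gamma$ and $\beta$, that is, whether the Frankl families remain optimal. For $t=1$ they do not. Kupavskii \cite{K} formulated this statement for $\gamma$ and presented a counterexample due to Lifshitz. A construction of Huang \cite{H} shows that the bounds coming from $\ha_1$ fail for $n/k$ up to $2+\sqrt3$, both for $\gamma$ and (see \cite{FW}) for $\beta$.

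Our main result shows that the answer is positive for large $t$, in almost the whole range $n\geq2k$.

\begin{thm}\label{thm-main}
For every $\varepsilon>0$ there is $t_0$ with the following property. Let $t\geq t_0$, $k\geq t+2$ and $n\geq\max\{2k,(2+\varepsilon)(k-t)\}$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then
\begin{equation}\label{main}
\gamma(\hf)\leq M(n-1,k,t+1)\quad\mbox{and}\quad\beta(\hf)\leq M(n-2,k-1,t+1).
\end{equation}
If equality holds in either inequality, then $\hf$ is contained in a Frankl family.
\end{thm}

For arbitrary $t$ we get a linear range which does not depend on $t$.

\begin{thm}\label{thm-all}
There is an absolute constant $C$ such that the conclusions of Theorem \ref{thm-main} hold for all $t\geq1$, $k\geq t+2$ and $n\geq Ck$.
\end{thm}

Recall that for $k>t$ the family $\ha_0$ is optimal in Theorem \ref{thm-ak} exactly when $n\geq(t+1)(k-t+1)$. Thus Theorem \ref{thm-main} and Claim \ref{claim} give the exact threshold for the sturdiness bound of Frankl and Wang.

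\begin{cor}
Let $t$ be sufficiently large, $k\geq t+3$ and $n>2k-t$. The bound $\beta(\hf)\leq\binom{n-t-3}{k-t-2}$ holds for all $t$-intersecting $\hf\subset\binom{[n]}{k}$ if and only if $n\geq(t+2)(k-t-1)+2$.
\end{cor}

The proof also yields a stability theorem.

\begin{thm}\label{thm-stab}
For all $\varepsilon>0$ and $0<\delta\leq1/2$ there are $t_0$ and $\eta>0$ with the following property. Let $t\geq t_0$, $k\geq t+2$ and $n\geq\max\{2k,(2+\varepsilon)(k-t)\}$. If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting and $|\hf|\geq(1-\eta)M(n,k,t)$, then some Frankl family $\ha$ satisfies $|\hf\setminus\ha|\leq\delta|\ha\setminus\hf|$. In particular,
\[
|\hf\,\Delta\,\ha|\leq3\left(M(n,k,t)-|\hf|\right).
\]
\end{thm}

{\noindent\bf Remark.} Ellis, Keller and Lifshitz \cite{EKL} proved sharp stability for Theorem \ref{thm-ak} with constants depending on $t$. Lee, Siggers and Tokushige \cite{LST} studied large $t$ with $r$ fixed. Here $t$ and $r$ may both grow with $n$.

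\medskip
The main difficulty is that shifting can decrease $\gamma$ and $\beta$. In Section \ref{sec-deg} we show by an entropy argument that a large $t$-intersecting family has an element whose relative degree is about as high as in the best Frankl family. Hence large diversity forces large size, and size is preserved by shifting. We then move $\hf$ to a Frankl family step by step and follow the steps backwards. A local inequality keeps the errors from accumulating, and the same inequality finally gives the exact bounds. This use of a local inequality as a barrier is due to Ellis, Keller and Lifshitz \cite{EKL}.

Let us fix some notation. Except in the proof of Claim \ref{claim}, we assume that $k\geq t+2$, $n\geq2k$ and that $\hf\subset\binom{[n]}{k}$ is non-empty and $t$-intersecting. Set
\[
a=k-t,\quad b=n-2k+t,\quad p=a/n,\quad q=1-p,\quad D=\binom na.
\]
Thus $n=t+b+2a$ and $b\geq t$. Write $M=M(n,k,t)$, and let $M_\gamma$ and $M_\beta$ be the two bounds in \eqref{main}. Call $\hf$ {\it rich} if $\gamma(\hf)\geq M_\gamma$ or $\beta(\hf)\geq M_\beta$. Only rich families have to be considered in Theorems \ref{thm-main} and \ref{thm-all}. The letters $c,C$ denote positive constants which may change from line to line, and $x_+=\max\{x,0\}$.

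\section{Shifting and proof of Claim \ref{claim}}

For distinct $i,j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member containing $j$ but not $i$, unless the resulting set is already in the family. Shifts preserve sizes and the (cross) $t$-intersecting property. A family on an ordered set is {\it shifted} if it is fixed by all $S_{ij}$ with $i<j$. We refer to \cite{F87} for these notions.

For a subset $A$ of an ordered set, let $A[x]$ be the number of its elements in the first $x$ positions. The {\it walk} of $A$ is $h_A(x)=2A[x]-x$, and its {\it height} is $\hgt(A)=\max_{x\geq0}h_A(x)$. Put
\[
e(A,B)=\max_{x\geq0}\left(A[x]+B[x]-x\right)=\tfrac12\max_{x\geq0}\left(h_A(x)+h_B(x)\right).
\]

\begin{fact}[\cite{F78,F87}]\label{fact-walk}
\begin{itemize}
\item[(i)] By moving elements of $A$ and $B$ to earlier positions one can obtain sets $A',B'$ with $|A'\cap B'|\leq e(A,B)$.
\item[(ii)] If $g\geq(2z-n)_+$, then exactly $\binom{n}{z-g}$ sets in $\binom{[n]}{z}$ have height at least $g$.
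\end{itemize}
\end{fact}

\begin{lem}\label{lem-max}
Let $\hg$ be a shifted uniform family in which a proportion $\pi$ of the members contain the first element. For $\theta>0$, the proportion of $A\in\hg$ with $A[x]\geq\theta x$ for some $x\geq1$ is at most $\pi/\theta$.
\end{lem}

\begin{proof}
Classify these members by the largest such $x$ and by the part of $A$ after position $x$. Each class is shifted on the first $x$ positions. Hence at least a proportion $A[x]/x\geq\theta$ of the class contains the first element.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
As $\ha_r$ is shifted, $\gamma(\ha_r)=|\ha_r(\bar1)|$ and $\beta(\ha_r)=|\ha_r(\bar1,n)|$. The families $\ha_r(\bar1)$, $1\leq r\leq a$, are the Frankl families with parameters $(n-1,k,t+1)$. The families $\ha_r(\bar1,n)$, $1\leq r\leq a-1$, are those with parameters $(n-2,k-1,t+1)$. For the remaining values of $r$ these families are empty. Now apply Theorem \ref{thm-ak}.
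\end{proof}

A {\it core} is a set $K\subset[n]$ of size $m=t+2r$ with $0\leq r\leq a$. Given a core, we always write $s=a-r$ and $N=n-m=b+2s$. We identify a $k$-set $F$ with the pair $(R,S)=(K\setminus F,F\setminus K)$. Its {\it level} is $j=|R|-r=|S|-s$. Sets of levels $j,j'$ satisfy
\begin{equation}\label{conflict}
|F\cap F'|=t-j-j'+|R\cap R'|+|S\cap S'|.
\end{equation}
We say that they {\it conflict} if this is less than $t$.

The sets of level at most $0$ form a Frankl family $\ha_K$. Let $\hl_K$ be level $0$; its size is $L_r=\binom mr\binom Ns$. Since $\min\{\frac{r}{t+r},\frac{s}{b+s}\}\leq\frac pq$,
\begin{equation}\label{decay}
\mbox{level $-i$ has at most $(p/q)^iL_r$ members for every $i\geq0$.}
\end{equation}
Moreover,
\begin{equation}\label{ratio}
\frac{L_{r+1}}{L_r}=\frac{(m+2)(m+1)}{(r+1)(t+r+1)}\cdot\frac{s(b+s)}{N(N-1)},\qquad D\leq\sum_rL_r.
\end{equation}
The inequality follows from Fact \ref{fact-walk} (ii), since every $k$-set of height at least $t$ lies in some $\hl_{[t+2r]}$.

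Put $\hx=\hf\setminus\ha_K$, $\hy=\ha_K\setminus\hf$ and $\hy_0=\hy\cap\hl_K$, and let $\hx_j$ be the part of $\hx$ at level $j$. Define the weights $w_0=1$, $w_1=|R|$ and $w_2=|R||S|$, and extend them to families by summation.

\begin{lem}\label{lem-av}
If $w_1(\hx)\leq w_1(\hy)/2$, then $\gamma(\hf)\leq M_\gamma$, with equality only if $\hf\subset\ha_K$. The same holds with $w_2,\beta,M_\beta$ in place of $w_1,\gamma,M_\gamma$.
\end{lem}

\begin{proof}
Summing $|\hf(\bar i)|$ over $i\in K$ gives
\[
m\gamma(\hf)\leq w_1(\hf)\leq w_1(\ha_K)-w_1(\hx)\leq mM_\gamma-w_1(\hx).
\]
Note that $w_1$ is positive on $\hx$. For $\beta$, sum $|\hf(\bar i,j)|$ over $i\in K$ and $j\notin K$.
\end{proof}

Shifts inside $K$ or inside $[n]\setminus K$ do not change the number of members at any level. When comparing $\hx$ with $\hy$, we may therefore assume that $\hf$ is {\it $K$-shifted}: it is closed under moving elements of $R$ to earlier positions of $K$, and elements of $S$ to earlier positions of $[n]\setminus K$. By Fact \ref{fact-walk} (i), any two members of levels $j,j'$ then satisfy
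\begin{equation}\label{twoparts}
e(R,R')+e(S,S')\geq j+j'.
\end{equation}

Next we note that
\begin{equation}\label{betagamma}
\beta(\hf)\leq3p\,\gamma(\hf).
\end{equation}
Indeed, let $|\hf(\bar i)|=\gamma(\hf)>0$ and fix $F_0\in\hf(\bar i)$. Every member of $\hf(\bar i)$ contains at most $a$ of the $n-k-1\geq n/3$ elements outside $F_0\cup\{i\}$, and we average over these elements.

Finally, we use two standard facts on densities. In a non-empty biregular bipartite graph, the neighbourhood of a set has at least the density of that set. Also, the Lov\'asz form of the Kruskal--Katona Theorem \cite[13.31]{Lo} gives the following.

\begin{fact}\label{fact-kk}
Let $\hg\subset\binom{[N]}{z}$ have density $x$ and let $z+2y\leq N$. Then the $y$-sets disjoint from some member of $\hg$ have density at least $\sqrt x$.
\end{fact}

\section{Degrees in large $t$-intersecting families}\label{sec-deg}

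Let $F$ be a uniformly random member of $\hf$ and put $\pi_i=\Pr(i\in F)$. We write $H$ for entropy, $H(x)$ for the entropy of a bit with mean $x$, and $\kl(x)=-H(x)-\ln q+x\ln(q/p)$ for its relative entropy with respect to $p$. Set
\[
G=\ln\left(C_0D/|\hf|\right),
\]
where $C_0$ is a large absolute constant. By Fact \ref{fact-walk} we have $|\hf|\leq D$, so $G\geq1$.

\begin{lem}
Let $U\subset[n]$ with $u=|U|\leq n/2$. Every coupling $(P,Q)$ of two copies of $F\cap U$ satisfies
\begin{equation}\label{entropy}
-H(P)-H(Q)-2u\ln q+\ln(q/p)\,\ex|P\Delta Q|\leq2G.
\end{equation}
\end{lem}

\begin{proof}
Fix two traces $P,Q$ which occur, and let $\hg_P=\{F\setminus U\colon F\in\hf,\ F\cap U=P\}$, with $\hg_Q$ defined likewise. These families are cross $(t-|P\cap Q|)$-intersecting. Shift them on $[n]\setminus U$, and let $g,g'$ be the least heights of their members. By Fact \ref{fact-walk} (i), $g+g'\geq2(t-|P\cap Q|)$. By Fact \ref{fact-walk} (ii),
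\[
|\hg_P||\hg_Q|\leq\binom{n-u}{z}\binom{n-u}{z'}\quad\mbox{with}\quad z+z'\leq2a-|P\Delta Q|.
\]
The usual estimates for the largest binomial probability give
\[
\binom{n-u}{z}\leq\frac{C}{\sqrt{npq}}\,q^{u-n}(q/p)^z,\qquad D\geq\frac{c}{\sqrt{npq}}\,q^{-n}(q/p)^a.
\]
As $q>p$, it follows that $|\hg_P||\hg_Q|/|\hf|^2\leq e^{2G}q^{2u}(p/q)^{|P\Delta Q|}$. Take logarithms and then expectations.
\end{proof}

\begin{lem}\label{lem-small}
Let $p$ be below a suitable absolute constant and let $2p\leq x\leq1/2$. If $|U|\leq n/2$ and $x\leq\pi_i\leq1-x$ for all $i\in U$, then $|U|\,x\ln(x/p)\leq CG$ with $C$ absolute.
\end{lem}

\begin{proof}
Take $P,Q$ independent in \eqref{entropy} and put $x_i=\min\{\pi_i,1-\pi_i\}$. By subadditivity of entropy,
\[
\sum_{i\in U}\left(\kl(x_i)-x_i^2\ln(q/p)\right)\leq G.
\]
With $y=x_i/p\geq2$, the $i$-th term is at least
\[
x_i\left(\ln y-1+1/y-x_i\ln y-x_i\ln(1/x_i)\right).
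\]
For $y\geq e^6$ the bracket is at least $\frac14\ln y$. For $2\leq y\leq e^6$ it is at least $0.1$, because $x_i\leq e^6p$ is small. So each term is at least $cx_i\ln(x_i/p)\geq cx\ln(x/p)$.
\end{proof}

For larger $p$ the independent coupling is too weak. We combine the sequential coupling of Marton \cite{Ma} with conditioning on a few random coordinates, as in \cite{RT}. Call $i$ {\it $\eta$-regular} if $\pi_i$ is within $\eta$ of $p$ or of $q$.

\begin{lem}\label{lem-reg}
Let $0<p_0\leq p\leq p_1<1/2$ and $\eta>0$. If $|U|\leq n/2$ and no element of $U$ is $\eta$-regular, then $|U|\leq CG$, where $C=C(p_0,p_1,\eta)$.
\end{lem}

\begin{proof}
Two bits with means $x,y$ can be coupled so that they differ with probability $1-|x+y-1|$. Define
\[
\varphi(x,y)=-H(x)-H(y)-2\ln q+(1-|x+y-1|)\ln(q/p).
\]
This equals $\kl(x)+\kl(y)$ if $x+y\leq1$, and $\kl(1-x)+\kl(1-y)$ otherwise. So $\varphi$ is continuous and non-negative, and it vanishes only at $(p,p)$ and $(q,q)$. By compactness there is $c_0>0$ such that $\ex\varphi(Z,Z')\geq2c_0$ whenever $Z,Z'\in[0,1]$ are independent and identically distributed, with mean at distance at least $\eta$ from both $p$ and $q$.

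Order $U$ at random. For $0\leq i<u=|U|$, let $Z_i$ be the conditional probability that the last element is in $F$, given the order and the trace of $F$ on the first $i$ elements. This is a martingale in $[0,1]$. Fix an integer $\Lambda\geq1+3/c_0$ and a small $\zeta>0$. We may assume that $u$ is large. Since the martingale increments are orthogonal, there is $\tau\geq c(\Lambda,\zeta)u$ with $\Lambda\tau<u$ and $\ex(Z_{\Lambda\tau}-Z_\tau)^2\leq\zeta$.

Generate $P$ and $Q$ element by element in this order, each according to its own conditional law. For the first $\tau$ elements do so independently. Afterwards make the two bits differ with the largest possible probability. Let $Z_i,Z_i'$ be the martingales of $P,Q$.

Average \eqref{entropy} over the order and split it into steps by the chain rule. The first $\tau$ steps contribute at least $-2\tau$. For $i\geq\tau$, step $i+1$ contributes $\ex\varphi(Z_i,Z_i')\geq0$, because the next and the last element have the same law given the first $i$ steps. Given the order, $Z_\tau$ and $Z_\tau'$ are independent, so $\ex\varphi(Z_\tau,Z_\tau')\geq2c_0$. If $\zeta$ is small, uniform continuity gives $\ex\varphi(Z_i,Z_i')\geq c_0$ for $\tau\leq i<\Lambda\tau$. Thus $2G\geq(\Lambda-1)c_0\tau-2\tau\geq\tau\geq cu$.
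\end{proof}

These lemmas exclude intermediate degrees. To find high degrees we shift only the elements of low degree. This is a variant of the shifting ad extremis of Frankl and Wang \cite{FW3}.

\begin{lem}\label{lem-high}
Let $\theta<1/2$ and suppose that exactly $v$ elements have $\pi_i>\theta$. Then there is a $t$-intersecting family of size $|\hf|$ in which at least $(t-v)/2$ disjoint pairs $i,j$ satisfy $\pi_i>\theta$ and $\pi_i+\pi_j\leq2\theta$.
\end{lem}

\begin{proof}
Start with $W=\{i\colon\pi_i\leq\theta\}$. As long as some $S_{ij}$ with $i<j$ in $W$ changes the family, apply it. If afterwards $\pi_i>\theta$, delete $i$ and $j$ from $W$. The deleted pairs have the required property, and their degrees never change again.

It remains to show that $|[n]\setminus W|\geq t$ at the end. We may assume $W\neq\emptyset$. Classify the members by their trace outside $W$. Each class is shifted on $W$, and in some class the first element of $W$ has relative degree less than $1/2$. By Lemma \ref{lem-max}, this class has a member whose trace on $W$ has height $0$. By Fact \ref{fact-walk} (i), two members of the class, possibly equal, have no common element in $W$. So they share $t$ elements outside $W$.
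\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-stab} for small $p$}\label{sec-small}

In this section $p$ is sufficiently small and $t$ is sufficiently large. Constants are absolute, apart from the dependence on $\kappa$ or $\kappa_0$ where these occur. Put
\[
\mu=p+1/t,\qquad L^*=\max_{r\geq1}L_r.
\]
Since $b\geq n/4$, the ratio $L_{r+1}/L_r$ is within a constant factor of $\frac{(t+r)(a-r)}{(r+1)n}$ by \eqref{ratio}. In particular it is at most $1/2$ for $r\geq C(1+tp)$, and
\begin{equation}\label{LD}
L_0\leq\frac{CL^*}{tp},\qquad \max_{r\geq0}L_r\leq\frac{C\mu L^*}{p},\qquad D\leq C(1+tp)\frac{\mu L^*}{p}.
\end{equation}
Moreover, for fixed $\kappa>0$,
\begin{equation}\label{range}
L_r\geq\kappa L^*\quad\mbox{implies}\quad ctp\leq r+1\leq C(1+tp)\ \mbox{ and }\ s+1\geq ca.
\end{equation}
The upper bound follows from the geometric decay. For the lower bounds use $L_{r+1}\leq L_r/\kappa$ if $r\leq a/2$. If $r>a/2$, use $L_{r-1}\leq L_r/\kappa$ and $tp\leq a/2$.

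As $L_a\leq CL_{a-1}$, some $1\leq r\leq a-1$ has $L_r\geq cL^*$. For this $r$, \eqref{range} gives
\begin{equation}\label{targets}
M_\gamma\geq\frac rmL_r\geq c\mu L^*,\qquad M_\beta\geq\frac{rs}{mN}L_r\geq cp\mu L^*.
\end{equation}

\begin{lem}\label{lem-rich}
If $\hf$ is rich, then $|\hf|\geq cL^*$.
\end{lem}

\begin{proof}
By \eqref{betagamma} and \eqref{targets}, $\gamma(\hf)\geq c\mu L^*$. Put $x=\gamma(\hf)/|\hf|=\min_i(1-\pi_i)$. We have to show that $x\leq C\mu$, so assume $x\geq2p$. By \eqref{LD},
\[
G\leq\ln(x/p)+\ln(1+tp)+C.
\]
By Lemma \ref{lem-small}, every $t$-intersecting family of size $|\hf|$ has $O(\ln t)$ elements with $1/4\leq\pi_i\leq3/4$. Lemma \ref{lem-high} with $\theta=1/4$ now shows that $\hf$ has at least $t-O(\ln t)\geq t/2$ elements with $\pi_i>3/4$. These satisfy $x\leq\pi_i\leq1-x$. Using Lemma \ref{lem-small} again we get $tx\ln(x/p)\leq CG$, whence $tx\leq C(1+tp)$.
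\end{proof}

\begin{lem}\label{lem-local1}
Fix $\kappa>0$. If $|\hf\cap\hl_K|\geq\kappa L^*$, then $|\hx_j|\leq p^{3j}|\hy_0|$ for all $j\geq1$.
\end{lem}

\begin{proof}
We may assume that $\hf$ is $K$-shifted. Note that \eqref{range} applies. Let $\Lambda\geq100$ be a large constant depending on $\kappa$. The density of $\hf$ in $\hl_K$ is at least $\kappa$ if $r\geq1$, and at least $c\kappa tp$ if $r=0$. In both cases it exceeds $\Lambda(r/m+s/N)$. By Lemma \ref{lem-max} there is $(R_0,S_0)\in\hf\cap\hl_K$ with
\[
R_0[x]\leq x/\Lambda\quad\mbox{and}\quad S_0[x]\leq x/\Lambda\quad\mbox{for all }x.
\]
Let $(R,S)\in\hx_j$. By \eqref{twoparts}, $e(R,R_0)+e(S,S_0)\geq j$. The two terms are at most $r$ and $s$, so $j\leq a$. We split $\hx_j$ into two types.

\vspace{3pt}
{\bf Type 1.} $e(S,S_0)\geq j/2$.
\vspace{3pt}

At a point $x$ attaining $e(S,S_0)$ we have $S_0[x]\geq j/2$. Hence $x\geq\Lambda j/2$ and $S[x]\geq x/2$. Since $(s+j)/N\leq8p$, the $(s+j)$-sets $S$ having such a point have density at most
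\[
\sum_{x\geq\Lambda j/2}2^x(8p)^{x/2}\leq p^{12j}.
\]
For fixed $R$, let $d_R\leq p^{12j}$ be the density of the sets $S$ with $(R,S)\in\hx_j$ of Type 1. By Fact \ref{fact-kk}, the $s$-sets $S'$ disjoint from one of them have density at least $p^{-6j}d_R$. If $R'$ is an $r$-set with $|R\cap R'|=(j-t)_+$, which is less than $j$, then all these pairs $(R',S')$ lie in $\hy_0$ by \eqref{conflict}. The relation between $R$ and $R'$ is non-empty and biregular. Averaging over it, we find that the density of Type 1 in level $j$ is at most $p^{6j}|\hy_0|/L_r$.

\vspace{3pt}
{\bf Type 2.} $e(R,R_0)>j/2$.
\vspace{3pt}

Now $j<2r$, and $R[x]\geq x/2$ for some $x\geq\Lambda j/2$. So $3r>\Lambda/4$. For large $\Lambda$, \eqref{range} forces $tp\geq1$ and then $(r+j)/m\leq Cp$. The argument for Type 1, with the two parts interchanged, gives the same density bound.

\vspace{3pt}
By \eqref{range}, level $j$ has at most $\big(\frac{(t+r)(b+s)}{(r+1)(s+1)}\big)^jL_r\leq(C/p^2)^jL_r$ members. Therefore $|\hx_j|\leq2(Cp^4)^j|\hy_0|\leq p^{3j}|\hy_0|$.
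\end{proof}

Under the hypothesis of Lemma \ref{lem-local1}, \eqref{LD} yields
\begin{equation}\label{Xsmall}
|\hx|\leq2p^3|\hy_0|\leq Cp^2\mu L^*.
\end{equation}

\begin{prop}\label{prop-small}
Fix $\kappa_0>0$. If $|\hf|\geq\kappa_0L^*$, then $|\hf\cap\hl_K|\geq|\hf|/2$ for some core $K$.
\end{prop}

\begin{proof}
By \eqref{decay}, the negative levels of any core have at most $2pL^*$ members in total (there are none if $r=0$). Together with \eqref{Xsmall} this shows that, for every fixed $\kappa>0$,
\begin{equation}\label{boost}
|\hf\cap\hl_K|\geq\kappa L^*\quad\mbox{implies}\quad|\hf\cap\hl_K|\geq|\hf|/2.
\end{equation}
Suppose that the proposition holds for $S_{ij}(\hf)$ with core $K$. Let $K'$ be the image of $K$ under the transposition of $i$ and $j$. Then $\hf$ has at least $|\hf|/4$ members in $\hl_K$ or in $\hl_{K'}$, and \eqref{boost} applies. So we may assume that $\hf$ is shifted.

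Put $d_r=|\hf\cap\hl_{[t+2r]}|/L^*$. All members have height at least $t$, so $\sum_rd_r\geq\kappa_0$. By \eqref{boost} it suffices to find $r$ with $d_r\geq\kappa$, where $\kappa$ depends only on $\kappa_0$. The terms with $r>C(1+tp)$ sum to at most $\kappa_0/3$. Thus we may assume that the terms with $1\leq r\leq C(1+tp)$ sum to at least $\kappa_0/3$. For these $r$ we have $r/m,s/N\leq1/100$.

For an integer $g\geq1$, call $F\in\hl_{[m]}$ {\it $g$-sharp} if $h_F(x)\leq t+g-|x-m|/3$ for all $x$. If $F$ is not $g$-sharp, then for some $y\geq g/2$ either $R$ contains a third of the last $y$ elements of $[m]$, or $S$ contains a third of the first $y$ elements after $m$. The proportion of such $F$ is at most
\[
2\sum_{y\geq g/2}2^y100^{-y/3}\leq4\cdot2^{-g/2}.
\]
If $F,F'$ are $g$-sharp for $r,r'$ with $|r-r'|>3g$, then $e(F,F')<t$, so they are not both in $\hf$. Hence at most $3g+1$ of our indices have $d_r>4\cdot2^{-g/2}$. It follows that the $i$-th largest of these $d_r$ is $O(2^{-i/6})$. As their sum is at least $\kappa_0/3$, the largest is bounded below in terms of $\kappa_0$.
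\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-stab} for small $p$]
If $|\hf|\geq M/2\geq L^*/2$, then Proposition \ref{prop-small} and \eqref{Xsmall} give $|\hx|\leq2p^3|\hy|$. This proves Theorem \ref{thm-stab} for $p\leq p_0(\delta)$.

Let $\hf$ be rich. By Lemma \ref{lem-rich} and Proposition \ref{prop-small}, Lemma \ref{lem-local1} applies to some core $K$. Let $w$ be $w_1$ or $w_2$. If $w$ is positive on $\hl_K$, then
\begin{equation}\label{finish}
w(\hx)\leq\sum_{j\geq1}(1+j)^2p^{3j}w(\hy_0)\leq w(\hy)/2,
\end{equation}
and we use Lemma \ref{lem-av}. Otherwise $w$ vanishes on $\ha_K$. Then the corresponding parameter, $\gamma(\hf)$ or $\beta(\hf)$, is at most $|\hx|$. By \eqref{targets} and \eqref{Xsmall}, this is less than both $M_\gamma$ and $M_\beta$.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-stab} for the remaining $p$}

In this section $p_0\leq p\leq1/(2+\varepsilon)$, where $p_0>0$ is fixed. Constants may depend on $p_0$ and $\varepsilon$, and $o(1)$ refers to $t\to\infty$. Put $\omega=q/p\geq1+\varepsilon$.

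By \eqref{ratio}, $L_{r+1}/L_r=(1+o(1))\frac{y(1-y)}{x(1-x)}$, where $x=\frac{r+1}{m+2}$ and $y=\frac sN$. Both $x$ and $y$ are less than $1/2$. As $r$ grows, $x$ increases and $y$ decreases. At $r^*=ta/(t+b)=\Theta(t)$ both are $p+o(1)$. So for fixed $\zeta>0$, the numbers $L_r$ decay geometrically on both sides of $[(1-\zeta)r^*,(1+\zeta)r^*]$. With \eqref{decay} we conclude that
\begin{equation}\label{balanced}
|\ha_K|\geq M/2\quad\mbox{implies}\quad L_r\geq cM,\quad\frac rm=p+o(1),\quad\frac sN=p+o(1).
\end{equation}
Together with \eqref{decay} and \eqref{ratio}, this also gives
\begin{equation}\label{targets2}
D=O(tM),\qquad M_\gamma\geq(p-o(1))M,\qquad M_\beta\geq(p^2-o(1))M.
\end{equation}

For $p$ near $1/2$, Fact \ref{fact-kk} no longer applies. We replace it by a reflection argument in the spirit of \cite{F78}.

\begin{lem}\label{lem-flip}
Let $m=t+2r$ and $r,j\geq1$. Suppose that all members of $\hg\subset\binom{[m]}{r+j}$ have height at least $g$, where $g\geq(2j-t)_+$. Let $\nu_f$ be the number of $r$-sets meeting some member of $\hg$ in at most $f$ elements.
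\begin{itemize}
\item[(i)] If $f=(g-j)_+$, then $\nu_f\geq\left(\frac{m-r}{r}\right)^{g-j}|\hg|$.
\item[(ii)] If $g=j+f+v$ with $f\geq(j-t/4)_+$ and $0\leq v\leq t/4$, then $\nu_f\geq\left(\frac{m-r}{r}\right)^f\left(1+\frac{t}{2r}\right)^v|\hg|$.
\end{itemize}
\end{lem}

\begin{proof}
Put $z=r+j$. Let $y=z-g$ in (i) and $y=r-f$ in (ii). In both cases $z-g\leq y\leq m-z$. We first count the $y$-sets disjoint from some member of $\hg$.

Group the members by their initial segment up to the first time $x=g+2i$ at which the walk reaches $g$. For a given group, take the complement of this segment in $[x]$, which has $i$ elements. Append any $(y-i)$-subset of $[x+1,m]$ which is disjoint from some member of the group. The new walk first reaches $-g$ at time $x$, so different groups give different sets. By biregularity, the number of new sets is at least the size of the group times
\[
\binom{m-x}{y-i}\Big/\binom{m-x}{z-g-i}=\prod_{u=z-g}^{y-1}\frac{m-g-u-i}{u+1-i}.
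\]
In (i) the product is empty. In (ii) we have $m-g-2y=t+f-j-v\geq t/2$, so each of its $v$ factors is at least $1+t/(2r)$.

Now pass to the $r$-sets containing, or contained in, these $y$-sets. They meet a member of $\hg$ in at most $(r-y)_+=f$ elements. This step multiplies the count by at least $\binom mr/\binom my\geq\left(\frac{m-r}{r}\right)^{r-y}$.
\end{proof}

\begin{lem}\label{lem-local2}
For every $\delta>0$ there is $\delta_0>0$ such that the following holds for large $t$. If $|\ha_K|\geq M/2$ and $|\hy|\leq\delta_0M$, then $w(\hx)\leq\delta w(\hy)$ for $w\in\{w_0,w_1,w_2\}$.
\end{lem}

\begin{proof}
Assume that $\hf$ is $K$-shifted. Let $\Lambda$ be a large integer depending on $\delta$, and put $\theta=p/2+1/4$. By \eqref{balanced} and Lemma \ref{lem-max}, a proportion at least $c(\Lambda)$ of the sets $(R_0,S_0)\in\hl_K$ satisfy
\[
R_0[x]\leq\theta(x-\Lambda)_+\quad\mbox{and}\quad S_0[x]\leq\theta(x-\Lambda)_+\quad\mbox{for all }x.
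\]
If $\delta_0$ is small, one of them is in $\hf$.

Let $(R,S)\in\hx_j$. Suppose that $e=e(R,R_0)$ is positive and is attained at $x$. Then $R_0[x]\geq e$, so $x-\Lambda\geq2e$. Hence
\[
h_R(x)=2e-h_{R_0}(x)\geq2e+\Lambda+2(1-2\theta)e.
\]
The same holds for $S$. By \eqref{twoparts},
\begin{equation}\label{heights}
\hgt(R)+\hgt(S)\geq2j+d,\qquad\mbox{where }d=\Lambda+\lfloor c_1j\rfloor.
\end{equation}
As $j\leq t+r=O(t)$, we can choose the constant $c_1>0$ so that $d\leq t/10$. We claim that
\begin{equation}\label{levelj}
w(\hx_j)\leq C(j+d)(1+c)^{-d}e^{o(j+d)}w(\hy),
\end{equation}
with $c,C$ independent of $\Lambda$. Summing over $j$ then proves the lemma.

\vspace{3pt}
{\bf Case 1.} $2j-t-b\leq d$.
\vspace{3pt}

The walks of $R$ and $S$ end at $2j-t$ and $2j-b$, and $(2j-t)_++(2j-b)_+\leq2j+d$. By \eqref{heights} we can choose integers $g_1,g_2$ with
\[
g_1+g_2=2j+d,\qquad(2j-t)_+\leq g_1\leq\hgt(R),\qquad(2j-b)_+\leq g_2\leq\hgt(S).
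\]
This splits $\hx_j$ into $O(j+d)$ classes. In each class we apply Lemma \ref{lem-flip} to the first coordinate with the second fixed, and then to the second coordinate with the first fixed. For the second coordinate we use $N,s,b$ in place of $m,r,t$. If the two values of $f$ sum to less than $j$, all resulting pairs lie in $\hy_0$. Recall that $(m-r)/r$ and $(N-s)/s$ are $\omega+o(1)$. Up to $e^{o(j+d)}$, we gain the following factors.
\begin{itemize}
\item If $(g_1-j)_++(g_2-j)_+<j$, use (i) twice. The factor is $\omega^d$.
\item If not, and $g_1,g_2>j$, then $j\leq d\leq t/10$. Use (ii) twice with $f=0$. The factor is at least $(1+c)^d$.
\item Otherwise, say, $g_1\geq2j$ and $g_2\leq j$. Use (ii) with $f=j-1$ and $v=g_1-2j+1\leq d+1$ in the first part, and (i) in the second. The factor is at least $\omega^{g_2-1}(1+c)^v\geq c(1+c)^d$, since $g_2+v=d+1$.
\end{itemize}
As $j=O(t)$, the weight at level $j$ is at most a constant times the weight at level $0$. So \eqref{levelj} follows.

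\vspace{3pt}
{\bf Case 2.} $2j-t-b>d$.
\vspace{3pt}

Now $j>t$ and $b=O(t)$. Put $j'=\min\{j,t+b-1\}$. Replace $R$ and $S$ by their complements in the two parts; these have sizes $r+t-j$ and $s+b-j$. Add $j'-t$ elements to the first complement, and add $j'-b$ elements to the second (or delete $b-j'$), in all possible ways. The resulting pairs have level $j'-j\leq0$. They overlap $(R,S)$ in at most $j'-t+(j'-b)_+<j'$ elements, so they lie in $\hy$ by \eqref{conflict}.

By biregularity their number is at least $\omega^{2j'-t-b}e^{-o(j)}|\hx_j|$, and $2j'-t-b\geq d$. If $j'<j$, their two parts have sizes at least $b-1$ and $t-1$. So the weights are again comparable, and \eqref{levelj} holds.
\end{proof}

Say that $\hf$ is {\it $\zeta$-close} to $K$ if $|\hf\,\Delta\,\ha_K|\leq\zeta M$.

\begin{lem}\label{lem-two}
Let $|\ha_K|\geq M/2$, and let $K'$ be obtained from $K$ by exchanging one element or by deleting two. If $|\hf|\geq(1-\zeta)M$ and $|\hf\setminus(\ha_K\cup\ha_{K'})|\leq\zeta M$, then $\hf$ is $C\zeta$-close to $K$ or to $K'$.
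\end{lem}

\begin{proof}
Put $\he=\ha_K\setminus\ha_{K'}$ and $\he'=\ha_{K'}\setminus\ha_K$. Then $\he$ consists of the sets of level $0$ with $R\cup S$ disjoint from $K\Delta K'$, and $\he'$ consists of the sets of level $1$ with $R\cup S\supset K\Delta K'$. By \eqref{balanced}, $|\he|\geq cM$. Let $x,y$ be the densities of $\hf$ in $\he,\he'$. Since $M\geq|\ha_K\cap\ha_{K'}|+\max\{|\he|,|\he'|\}$, the assumptions give $x+y\geq1-C\zeta$.

By \eqref{conflict}, the conflict graph between $\he$ and $\he'$ is the tensor product of two disjointness graphs. It is well known that the disjointness graph between the $z$-sets and the $z'$-sets of a $u$-set has normalized second singular value $\sqrt{zz'/((u-z)(u-z'))}$. By \eqref{balanced} this is at most $1-c$ for both factors. The expander mixing lemma yields
\[
xy\leq(1-c)(1-x)(1-y)\leq(1-c)(y+C\zeta)(x+C\zeta).
\]
Hence $\min\{x,y\}\leq C\zeta$. So all but $C\zeta M$ members of $\hf$ lie in one of the two Frankl families. As $|\hf|\geq(1-\zeta)M$, the lemma follows.
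\end{proof}

\begin{prop}\label{prop-stab}
If $\eta>0$ is small, $t$ is large and $|\hf|\geq(1-\eta)M$, then $\hf$ is $3\eta$-close to some core.
\end{prop}

\begin{proof}
Take $\delta_0\leq1/4$ from Lemma \ref{lem-local2} with $\delta=1/2$. If a $t$-intersecting family of size at least $(1-\eta)M$ is $\delta_0$-close to $K$, then $|\hx|\leq|\hy|/2$ and $|\hy|-|\hx|\leq\eta M$. So it is in fact $3\eta$-close to $K$.

We will turn $\hf$ into a subfamily of a Frankl family by steps which keep it $t$-intersecting and never decrease its size. By the above, it then suffices to prove the following for each step $\hf\to\hf'$:
\begin{equation}\label{back}
\mbox{if $\hf'$ is $3\eta$-close to a core $K$, then $\hf$ is $\delta_0$-close to some core.}
\end{equation}

\vspace{3pt}
{\bf The steps.} Besides shifts we use the pushing--pulling of Ahlswede and Khachatrian \cite{AK2}. Let $r_1\leq r_2$ be the least and the largest integer in the interval
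\[
\left[\frac{a(t-1)-(b-1)}{t+b-2},\ \frac{(a+1)(t-1)}{t+b-2}\right],
\]
which has length $1$. Put $m_1=t+2r_1$ and $m_2=t+2r_2$. A family is {\it symmetric} on a set if it is invariant under all permutations of that set.

Suppose that $\hf$ is shifted and symmetric on $[\ell]$ but not on $[\ell+1]$, where $\ell<m_1$. For $1\leq i\leq\ell$ let
\begin{align*}
\hu_i&=\{T\subset[\ell+2,n]\colon[i]\cup T\in\hf\},\\
\hd_i&=\{T\subset[\ell+2,n]\colon[i-1]\cup\{\ell+1\}\cup T\in\hf\}.
\end{align*}
Then $\hd_i\subset\hu_i$. We choose families $\hs_i$ with $\hd_i\subset\hs_i\subset\hu_i$. Let $\hf'$ consist of the sets $I\cup T$ with $I\in\binom{[\ell+1]}{i}$ and $T\in\hs_i$, together with the members of $\hf$ which contain or avoid all of $[\ell+1]$.

A conflict in $\hf'$ can only involve $T\in\hs_i\setminus\hd_i$ and $T'\in\hs_{i'}\setminus\hd_{i'}$. Indeed, otherwise a permutation of $[\ell+1]$ takes both sets into $\hf$. For such $T,T'$, the family $\hf$ has two members avoiding $\ell+1$ which share exactly $(i+i'-\ell)_++|T\cap T'|$ elements. In $\hf'$ the intersections are smaller than this by at most one. If $x\in T\cap T'$, replacing $x$ by $\ell+1$ in one member shows that this number exceeds $t$. Therefore $\hf'$ is $t$-intersecting provided that $\hs_i\setminus\hd_i$ and $\hs_{i'}\setminus\hd_{i'}$ are cross-intersecting whenever $i+i'=\ell+t$.

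The choice $\hs_i=\hu_i$ adds $A_i=\binom{\ell}{i-1}|\hu_i\setminus\hd_i|$ sets. The choice $\hs_i=\hd_i$ deletes $B_i=\binom\ell i|\hu_i\setminus\hd_i|$ sets. For $i<t$ we take $\hs_i=\hu_i$. If $i+i'=\ell+t$ and $i\neq i'$, then $\ell=O(t)$ gives
\[
A_iA_{i'}=\frac{ii'}{(i-t+1)(i'-t+1)}B_iB_{i'}\geq(1+c)^2B_iB_{i'}.
\]
So, say, $A_i\geq(1+c)B_{i'}$, and we take $\hs_i=\hu_i$ and $\hs_{i'}=\hd_{i'}$. In all these choices the gain in size is at least $c$ times the number of sets changed.

There remains the {\it middle index} $i=t+\rho$, which occurs when $\ell=t+2\rho$ with $0\leq\rho<r_1$. Some element lies in at least a proportion $(a-\rho)/(n-\ell-1)$ of the sets in $\hu_i\setminus\hd_i$. Let $\hs_i$ consist of these sets and of $\hd_i$. Now $\rho<r_1$ gives $(a-\rho)(t-1)>(\rho+1)(b-1)$, that is,
\[
\binom{\ell+1}{i}\frac{a-\rho}{n-\ell-1}>\binom\ell i.
\]
So this choice also gains, unless $\hu_i=\hd_i$. Altogether $|\hf'|>|\hf|$.

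Taking complements and reversing the order of $[n]$ preserves $a$, $p$ and shiftedness. It interchanges $t$ with $b$, and $m_1$ with $n-m_2$. Thus there is a dual step for shifted families which are not symmetric on $[m_2+1,n]$. The analysis of these steps, including Lemma \ref{lem-two}, uses only that $t$ and $b$ are both large. So we need not treat the dual step separately.

\vspace{3pt}
{\bf The end of the process.} We shift whenever possible, and otherwise push and pull. The process ends with a shifted family which is symmetric on $[m_1]$ and on $[m_2+1,n]$. We claim that it lies in $\ha_{r_1}$ or in $\ha_{r_2}$.

If not, it has members $F,F'$ with $h_F(m_1)\leq t-2$ and $h_{F'}(m_2)\leq t-2$. Since $m_2-m_1\leq2$, we have $h_F+h_{F'}\leq2t-2$ on $[m_1,m_2]$. By symmetry we may move the elements of $F$ and $F'$ to the right end of each of the two blocks. Then $h_F+h_{F'}$ is convex on $[0,m_1]$ and on $[m_2,n]$. It equals $0$ at $0$ and $2(t-b)$ at $n$. Hence $e(F,F')<t$, contradicting Fact \ref{fact-walk} (i).

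\vspace{3pt}
{\bf Proof of \eqref{back} for a shift $S_{ij}$.} Let $K'$ be the image of $K$ under the transposition of $i$ and $j$. Then $\hf$ and $\hf'$ have equally many members outside $\ha_K\cup\ha_{K'}$. If $K'=K$ we are done, and otherwise Lemma \ref{lem-two} applies.

\vspace{3pt}
{\bf Proof of \eqref{back} for pushing--pulling.} The total gain is at most $\eta M$. Thus the indices other than the middle one change at most $C\eta M$ sets, and we may assume that $\ell=t+2\rho$ with $\rho\geq0$. Outside
\[
\hc=\{F\colon|F\cap[\ell+1]|=t+\rho\},
\]
the families $\hf$ and $\ha_K$ differ in at most $C\eta M$ sets. Their sizes also differ by at most $C\eta M$.

The family $\hf'$ is symmetric on $[\ell+1]$, while exchanging an element of $K$ changes $\ha_K$ by at least $cM$ sets. Hence $[\ell+1]$ is disjoint from $K$ or contained in $K$. In the first case, members of $\hc$ have at least half of $[\ell+1]$ in $S$. Then $|\hc\cap\ha_K|=o(M)$ by \eqref{balanced} and Hoeffding's inequality, and we are done.

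In the second case put $W=K\setminus[\ell+1]$, a set of odd size. A set of level $j$ lies in $\hc$ exactly when $|R\cap W|=(|W|-1)/2+j$. By \eqref{decay} and Hoeffding's inequality, $|\hc\cap\ha_K|\leq Ce^{-c|W|}M$. So we are done unless $|W|$ is bounded in terms of $\delta_0$. From now on constants may depend on $\delta_0$.

Suppose that $|W|\geq3$. The sets of level $0$ with $R\cap W=\emptyset$ form a family $\hl'$ of size at least $cM$. It is disjoint from $\hc$, so $\hf$ has density at least $1-C\eta$ in it. Split $\hc\setminus\ha_K$ according to $R\cap W$. There are boundedly many classes, each of size $O(M)$. The conflict graph between a class and $\hl'$ is non-empty and biregular. Therefore $\hf$ has density at most $C\eta$ in each class, and $\hf$ is $C\eta$-close to $K$.

Finally suppose that $|W|=1$, and put $K'=[\ell]$. The members of $\hc\setminus\ha_{K'}$ contain $\ell+1$, and the step deletes no such set. So $|\hf\setminus(\ha_K\cup\ha_{K'})|\leq C\eta M$, and Lemma \ref{lem-two} applies.

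In all cases \eqref{back} holds once $\eta$ is small in terms of $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-stab}]
By Section \ref{sec-small} we may assume $p\geq p_0$. Theorem \ref{thm-stab} follows from Proposition \ref{prop-stab} and Lemma \ref{lem-local2}.

Let $\hf$ be rich and fix a small $\eta>0$. By \eqref{targets2}, $\gamma(\hf)\geq cD/t$. So by Lemma \ref{lem-reg}, in any $t$-intersecting family with at least $\gamma(\hf)$ members all but $O(\ln t)$ elements are $\eta$-regular.

Apply Lemma \ref{lem-high} with $\theta=1/2-2\eta>p+\eta$. Each of its pairs contains an element which is not $\eta$-regular, because $\pi_i\geq q-\eta$ implies $\pi_j\leq p-3\eta$. Hence $\hf$ has at least $t-O(\ln t)$ elements with $\pi_i>\theta$. One of them is $\eta$-regular, and so
\[
\gamma(\hf)\leq(p+\eta)|\hf|.
\]
Now let $|\hf(\bar i)|=\gamma(\hf)$. The relative degrees in $\hf(\bar i)$ sum to $k\leq n/2$, so at least $cn$ of them are less than $q-\eta$. Among these elements some $j\neq i$ is $\eta$-regular in $\hf(\bar i)$. Thus
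\[
\beta(\hf)\leq(p+\eta)\gamma(\hf)\leq(p+\eta)^2|\hf|.
\]
Comparing these bounds with \eqref{targets2} gives $|\hf|\geq(1-C\eta)M$. By Proposition \ref{prop-stab} and Lemma \ref{lem-local2}, some core satisfies $w(\hx)\leq w(\hy)/2$ for $w=w_1$ and $w=w_2$. Lemma \ref{lem-av} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-all}}

Theorem \ref{thm-main} with $\varepsilon=1$ leaves only finitely many values of $t$. So we fix $t$, let constants depend on it, and assume that $n/k$ is large. We follow Kupavskii's approach \cite{K} to the case $t=1$, with a branching argument as in \cite{KL}. We need the following form of a theorem of Dinur and Friedgut.

\begin{thm}[\cite{DF}, see also \cite{FK}]\label{thm-df}
For every $d$ there is $C(d)$ with the following property. If $\hg_1\subset\binom{[n]}{k_1}$ and $\hg_2\subset\binom{[n]}{k_2}$ are cross-intersecting and $n\geq C(d)(k_1+k_2)$, then there are $i\in\{1,2\}$ and a set $J$ with $|J|\leq C(d)$ such that at most $C(d)(k_i/n)^d\binom{n}{k_i}$ members of $\hg_i$ are disjoint from $J$.
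\end{thm}

Here $J$ is the union of the centres of the two approximating juntas. If one of the uniformities is bounded, any member of that family can serve as $J$.

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $\hf$ be rich. The family $\ha_1$ shows that $M_\gamma\geq cpD$ and $M_\beta\geq cp^2D$. By \eqref{betagamma}, $\gamma(\hf)\geq cpD$. Note also that $k/n=O(p)$ and $\binom nk=O(p^{-t}D)$.

Let $\Lambda=C(d)+t+1$ with $d=t+3$. Call a set $P$ with $|P|\leq t+1$ {\it free} if, for every $J\subset[n]\setminus P$ with $|J|\leq\Lambda$, more than $p^2D$ members of $\hf$ contain $P$ and avoid $J$.

Any two free sets $P,P'$, possibly equal, share at least $t$ elements. Otherwise the members with traces $P$ and $P'$ on $P\cup P'$ are cross-intersecting outside $P\cup P'$. By Theorem \ref{thm-df}, all but $O(p^3D)$ members of one of these two families meet a set of size at most $C(d)$ outside $P\cup P'$. This contradicts freeness.

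Start with $P=\emptyset$. Whenever $|P|\leq t+1$ and a set $J$ shows that $P$ is not free, replace $P$ by the sets $P\cup\{x\}$, $x\in J$. Each replacement loses at most $p^2D$ members, and a set of size $t+2$ lies in $O(p^2D)$ members. So all but $O(p^2D)$ members of $\hf$ contain a free set.

Since $\gamma(\hf)\geq cpD$, free sets exist and have no common element. In particular they all have size $t+1$. A $t$-intersecting family of $(t+1)$-sets with no common element is $\binom{K}{t+1}$ for some $(t+2)$-set $K$. We use this core, so $r=1$ and $s=a-1\geq1$. For each $i\in K$, at least $\gamma(\hf)-O(p^2D)$ members have $R=\{i\}$. This is a proportion at least $c$ of all sets with $R=\{i\}$.

Shift $\hf$ on $[n]\setminus K$. By Lemma \ref{lem-max}, for every $i\in K$ there is a member $(\{i\},S_i)$ with $S_i[x]\leq x/100$ for all $x$. Let $(R,S)\in\hx_j$. If $j\leq t$, choose $i\notin R$; then $e(S,S_i)\geq j$ by \eqref{conflict} and Fact \ref{fact-walk} (i). If $j=t+1$, then $e(S,S_i)\geq j-1\geq j/2$ for any $i$. In both cases $j\leq a$, and $S[x]\geq x/2$ for some $x\geq50j$.

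The argument for Type 1 in Lemma \ref{lem-local1} now shows that $\hx_j$ has density at most $p^{6j}|\hy_0|/L_1$ in level $j$. That level has $O(p^{-j}L_1)$ members, so $|\hx_j|\leq p^{3j}|\hy_0|$. Hence \eqref{finish} holds for $w_1$ and $w_2$, also for the family before shifting. The theorem follows from Lemma \ref{lem-av}.
\end{proof}

\section{Concluding Remarks}

Theorems \ref{thm-main} and \ref{thm-all} determine the maximum diversity and the maximum sturdiness for $n\geq c_tk$, where $c_t\to2$. We have not computed $t_0(\varepsilon)$ or $C$. Two ranges remain open: small $t$ with $n/k$ bounded, and $n=(2+o(1))(k-t)$.

The counterexamples in \cite{H,K} concern $t=1$. In the other direction, the degree version of the Erd\H{o}s--Ko--Rado Theorem due to Huang and Zhao \cite{HZ}, applied to complements, gives $\gamma(\hf)\leq M(n-1,k,t+1)$ for $n=2k-t+1$ and every $t\geq2$. This suggests that $t=1$ is the only exception.

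\begin{conj}
The inequalities \eqref{main} hold for all $t\geq2$, $k\geq t+2$ and $n\geq2k$.
\end{conj}

Sturdiness is invariant under taking complements \cite{FW}, which interchanges $t$ and $n-2k+t$. So the bound on $\beta$ in Theorem \ref{thm-main} also holds for $n<2k$, provided that $n-2k+t\geq t_0(\varepsilon)$ and $n\geq(2+\varepsilon)(k-t)$.

\end{document}
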